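\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Hc}[1]{H(\operatorname{curl};#1)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{On the optimal cost of Runge approximation for the time harmonic Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
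\keywords{Runge approximation; Maxwell's equations; Carleman estimates; Re-entrant edges}

\begin{abstract}
We study how large a solution of the anisotropic time-harmonic Maxwell equations must be in order to approximate an $L^p$ solution on a subdomain with accuracy $1/j$. The logarithm of this cost is at least of order $j^{2p/(p-2)}$, for every Lipschitz medium and every Lipschitz subdomain. This is the exact order for convex subdomains, for $C^{1,\alpha}$ subdomains, and in the presence of obtuse re-entrant edges. The law changes at the right angle, and no exponent serves all Lipschitz subdomains. For $p=2$ we show that there is no uniform rate, and we give a rate for each individual field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
In a bounded Lipschitz domain $\Omega\subset\R^3$ we consider electric and magnetic fields satisfying
\begin{equation}\label{eq_ME}
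\nabla\times E-i\omega\mu H=0,\qquad \nabla\times H+i\omega\veps E=0 .
\end{equation}
The frequency $\omega>0$ is fixed and may be resonant. The matrices $\veps,\mu\in W^{1,\infty}(\Omega;\R^{3\times3})$ are symmetric, with eigenvalues in $[c_0,c_0^{-1}]$ for some $c_0>0$. We write $U=(E,H)$ and
$$
\M U:=(i\nabla\times H-\omega\veps E,\;-i\nabla\times E-\omega\mu H),
$$
so that \eqref{eq_ME} reads $\M U=0$. A \emph{solution} is an $L^2_{loc}$ field satisfying this equation. The norm of $L^2(O)$ is denoted by $\|\cdot\|_O$. Further notation is collected in section \ref{sec_app}.

Let $\Gamma\subset\p\Omega$ be open and non-empty. Let $A\Subset\Omega$ be a non-empty open set with Lipschitz boundary, such that $\Omega\setminus\ov A$ is connected, and put $d(x):=\dist(x,\p A)$. Runge approximation, which for elliptic equations goes back to Lax and Malgrange, compares the spaces
\begin{align*}
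\cS_A&:=\{U\in\Hc{A}^2:\M U=0\},\\
\cS_\Omega&:=\{(E,H)\in\Hc{\Omega}^2:\M(E,H)=0,\ \operatorname{supp}(\nu\times E|_{\p\Omega})\subset\Gamma\}.
\end{align*}
For $2\le p\le\infty$ we define the \emph{cost} $\cC_p(j)$ as the infimum of all $M$ with the following property: for every $U\in\cS_A\cap L^p(A)^6$ there is a $V\in\cS_\Omega$ such that
$$
\|U-V\|_{\Hc{A}^2}\le \tfrac1j\|U\|_{L^p(A)},\qquad \|V\|_{\Hc{\Omega}^2}\le M\|U\|_A .
$$
The qualitative approximation property is due to Harrach, Lin and Liu \cite{HLL}. Pohjola \cite[Theorem 1.1]{P} proved that $\log\cC_p(j)\le Cj^{2/m}$ for $p>2$ and non-resonant $\omega$, with an unspecified $m>0$, and left open what can be said for $p=2$. Our aim is to find the correct exponent and to answer this question.

\medskip\noindent
The exponent turns out to depend on the shape of $A$. We say that $A$ has Lipschitz constant $L$ if near each boundary point, after a rotation, $A=\{x_3<f(x')\}$ with an $L$-Lipschitz function $f$. We measure the failure of convexity by
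$$
\sigma(r):=\sup\big\{s^{-1}\dist(y,A):\ 0<s\le r,\ z\in\R^3,\ y\in\operatorname{conv}(\ov A\cap B(z,s))\big\}.
$$
We call $A=A_1\cup\dots\cup A_k$ a \emph{transversal union} if the $A_i$ are smooth open sets and, at each point of $\p A$, the outer unit normals $\nu_i$ of those $\p A_i$ that contain the point are linearly independent. The exterior angle at an edge is $\arccos(-\nu_i\cdot\nu_j)$. Consider the following two conditions.
\begin{itemize}
\item[(D)] $\int_0^1\sigma(r)\,dr/r<\infty$.
\item[(O)] $A$ is a transversal union, and $\veps\nu_i\cdot\nu_j>0$, $\mu\nu_i\cdot\nu_j>0$ on $\p A\cap\p A_i\cap\p A_j$.
\end{itemize}
Condition (D) holds for convex sets and for $C^{1,\alpha}$ domains. More generally $\sigma(r)\le Cr^\alpha$ if $A$ is locally the image of a convex set under a $C^{1,\alpha}$ diffeomorphism. Condition (O) allows re-entrant edges and vertices. For scalar $\veps$ and $\mu$ it says that the exterior angles are obtuse.

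Our main result is the following. Throughout
$$
p_*:=\frac{2p}{p-2}\quad(2<p<\infty),\qquad \infty_*:=2 .
$$

\begin{thm}\label{thm_main}
Let $2<p\le\infty$. There are $c,C>0$ such that the following holds for all large $j$.
\begin{itemize}
\item[(a)] If $A$ has Lipschitz constant $L$, then
$$
c\,j^{p_*}\le\log\cC_p(j)\le C j^{(1+C_0L)p_*},
$$
where $C_0$ depends only on $c_0$. In particular $\log\cC_p(j)=j^{p_*+o(1)}$ if $\p A$ is $C^1$.
\item[(b)] If \textup{(D)} or \textup{(O)} holds, then
$$
c\,j^{p_*}\le\log\cC_p(j)\le Cj^{p_*}.
$$
\end{itemize}
\end{thm}

\noindent
One might hope that (b) holds for all Lipschitz sets. This is false even in vacuum, and the right angle in (O) is the exact threshold.

\begin{thm}\label{thm_edge}
Let $\veps,\mu$ be scalar and let $2<p\le\infty$. Let $A=A_1\cup A_2$ be a transversal union with a non-empty edge, and let $\theta\in(0,\pi)$ be the smallest exterior angle. Then for large $j$
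$$
\log\cC_p(j)\le C\begin{cases}
j^{p_*},&\theta>\pi/2,\\
j^{p_*}\log j,&\theta=\pi/2,\\
j^{\pi p_*/(2\theta)},&\theta<\pi/2 .
\end{cases}
$$
If $A_1,A_2$ are balls and $\veps,\mu$ are, near the edge, invariant under the rotations about the line through the centres, then the reverse inequality holds in all three cases, with a constant $c>0$.
\end{thm}

\noindent
Any number above $\cot(\theta/2)$ is a Lipschitz constant for the two balls, and $\frac{\pi}{2\theta}\ge\frac\pi4\cot(\theta/2)$. Hence the linear growth of the exponent in Theorem \ref{thm_main}(a) as $L\to\infty$ cannot be improved. We do not determine the exact exponent of every individual Lipschitz set.

The next theorem concerns fields without additional integrability.

\begin{thm}\label{thm_L2}
\textup{(a)} Let $\kappa=1+C_0L$, or $\kappa=1$ if \textup{(D)} holds. There are linear maps $\cS_A\ni U\mapsto V_\tau\in\cS_\Omega$, $\tau\ge1$, such that
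$$
\|U-V_\tau\|_{\Hc{A}^2}+e^{-C\tau}\|V_\tau\|_{\Hc{\Omega}^2}\le C\|e^{-\tau d^\kappa}U\|_A .
$$
\textup{(b)} There is no uniform rate: $\cC_2(j)=\infty$ for all $j>1$.

\noindent\textup{(c)} Let $\p A$ be smooth, $0<s<1/2$ and $U\in\cS_A$. There exist $V_\tau\in\cS_\Omega$ with
$$
\|V_\tau\|_{\Hc{\Omega}^2}\le e^\tau,\qquad\|U-V_\tau\|_{\Hc{A}^2}=O(\tau^{-s})\quad(\tau\to\infty)
$$
if and only if $\|U\|_{A\cap\{d<\delta\}}=O(\delta^s)$ as $\delta\to0$.
\end{thm}

\noindent
The quantitative problem was introduced for scalar equations by R\"uland and Salo \cite{RS}. They obtained an upper bound with an unspecified exponent, and an exponential lower bound for harmonic functions in concentric balls. Later work treats the Helmholtz equation \cite{GRZ,CCL} and operators with constant coefficients \cite{DK}. As in \cite{RS,P}, our upper bounds come from a stability estimate by a duality argument from control theory \cite{R}. The lower bound in Theorem \ref{thm_main} is a dimension count, in the spirit of the instability arguments in \cite{KRS}. Theorem \ref{thm_L2}(c) is modelled on the theorems of Jackson and Bernstein for polynomials.

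\medskip\noindent
We now state the stability estimate. A \emph{collar} is a set $\cN=\{x\notin\ov A:d(x)<d_0\}$ with $d_0\le1$ and $2d_0<\dist(A,\p\Omega)$. Fix a bounded connected open set $S$ with $\Omega\setminus\ov A\subset S\subset\R^3\setminus\ov A$, and a ball $B_0\subset S$. We call a function $\psi\ge0$ \emph{admissible} if, for some collar $\cN$ and some $C$,
\begin{equation}\label{eq_adm}
\|e^{\tau\psi}W\|_{\cN}\le C\big(\|W\|_S+e^{C\tau}\|W\|_{B_0}\big)
\end{equation}
for all $\tau\ge1$ and all solutions $W\in L^2(S)^6$. Any non-negative function bounded by a multiple of an admissible one is admissible. Put
$$
\Lambda_{\pi/2}(\tau):=\tau^{-1}\log2\tau,\qquad \Lambda_\theta(\tau):=\tau^{-2\theta/\pi}\quad(\theta<\pi/2).
$$

\begin{thm}\label{thm_stab}
\begin{itemize}
\item[(i)] The function $d^{1+C_0L}$ is admissible.
\item[(ii)] If \textup{(D)} holds, then $d$ is admissible.
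\item[(iii)] If \textup{(O)} holds, there is an admissible $\psi$ with $\int_\cN e^{-\tau\psi}\le C\tau^{-1}$.
\item[(iv)] In the setting of Theorem \ref{thm_edge} with $\theta\le\pi/2$, there is an admissible $\psi$ with $\int_\cN e^{-\tau\psi}\le C\Lambda_\theta(\tau)$.
\end{itemize}
\end{thm}

\noindent
For scalar equations, logarithmic stability up to the boundary is surveyed in \cite{ARRV}. Precise exponents were obtained in $C^{1,1}$ and $C^2$ domains with Carleman weights that are constant on the boundary \cite{Bo,CT}, and in Lipschitz domains with chains of balls \cite{BD}. We borrow both devices. Carleman estimates for anisotropic Maxwell systems are due to \cite{EY,NW}, and we use the reduction to scalar equations from \cite{NW}. The new point is that the cost is governed by the \emph{volume} of the layer $\{\psi<1/\tau\}$ which smallness fails to reach, rather than by its greatest thickness. We therefore need weights that degenerate at edges, and we need \eqref{eq_adm} without any power of $\tau$ in front of $\|W\|_S$.

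\medskip\noindent
Theorem \ref{thm_stab} is proved in section \ref{sec_stab}. The upper bounds follow in section \ref{sec_runge}, and the lower bounds in section \ref{sec_opt}. The appendix, section \ref{sec_app}, lists the standard facts that we use.

\section{Stability up to the boundary}\label{sec_stab}

\noindent
In this section $a$ stands for either $\veps$ or $\mu$. We write $|\xi|_a^2=a\xi\cdot\xi$ and $\Delta_a=\nabla\cdot a\nabla$. For a real function $\varphi$ with $\nabla\varphi\ne0$ let $n=\nabla\varphi/|\nabla\varphi|_a$ and
$$
\B_a\varphi:=\nabla^2\varphi(an,an)+\min_\xi\nabla^2\varphi(a\xi,a\xi),\qquad \B\varphi:=\min(\B_\veps\varphi,\B_\mu\varphi),
$$
where $\xi$ ranges over the vectors with $|\xi|_a=1$ and $a\xi\cdot n=0$. Positivity of $\B_a\varphi$ is H\"ormander's sub-ellipticity condition for the operator with frozen coefficients. Since the dimension is three,
\begin{equation}\label{eq_Btr}
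\B_a\varphi=\tr(a\nabla^2\varphi)-\max_\xi\nabla^2\varphi(a\xi,a\xi).
\end{equation}
The chain rule gives
\begin{equation}\label{eq_Bchain}
\B_a(\Phi\circ\psi)=|\Phi'|\,\B_a(\pm\psi)+\Phi''|\nabla\psi|_a^2,\qquad\text{when }\pm\Phi'>0 .
\end{equation}

\subsection{A local Carleman estimate and three ball inequalities}

We first prove an estimate on a single ball, keeping track of how much convexity it requires.

\begin{lem}\label{lem_carl}
For each $K\ge1$ there is a $C_1$ with the following property. Let $B$ be a ball of radius $r\le1$, let $\lambda\ge1$, and suppose that $\varphi\in C^3(2B)$ and the number $m$ satisfy
$$
r|\nabla\varphi|\ge\lambda/K,\qquad r^k|\nabla^k\varphi|\le K\lambda\ \ (k=1,2,3),\qquad r^2\B\varphi\ge m\ge C_1(1+r\lambda)
$$
in $2B$. Then every solution $U\in L^2(2B)^6$ satisfies
$$
m\|e^\varphi U\|_B^2\le C_1\|e^\varphi U\|_{2B}^2 .
$$
\end{lem}

\begin{proof}
We rescale $B$ to the unit ball. The frequency becomes $r\omega$, and $|\nabla a|\le Cr$. Put $h=1+r\lambda\le2\lambda$. The constants below do not depend on $C_1$. We first show that
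\begin{equation}\label{eq_scalar}
m\lambda^2\|e^\varphi w\|^2\le C\|e^\varphi\Delta_aw\|^2,\qquad w\in C_c^\infty(2B;\R).
\end{equation}
Let $v=e^\varphi w$, $X=a\nabla\varphi$ and $b=|\nabla\varphi|_a^2$. Let $\beta$ be the minimum in the definition of $\B_a\varphi$, and put $t=\tr(a\nabla^2\varphi)$ and $q=t-2\beta$. In a local Lipschitz frame $\beta$ is the smallest eigenvalue of a symmetric $2\times2$ matrix with Lipschitz entries, so $|q|+|\nabla q|\le C\lambda$. We have
$$
e^\varphi\Delta_aw=I_1-I_2+O(\lambda|v|),\qquad I_1:=\Delta_av+bv,\quad I_2:=2X\cdot\nabla v+qv .
$$
With $J=\|\nabla v\|^2+\lambda^2\|v\|^2$, integration by parts gives
\begin{align*}
-2\int\Delta_av\,X\cdot\nabla v&=\int\big(2\nabla^2\varphi(a\nabla v,a\nabla v)-t|\nabla v|_a^2\big)+O(r\lambda J),\\
-2\int bv\,X\cdot\nabla v&=\int\big(2\nabla^2\varphi(X,X)+tb\big)v^2+O(r\lambda J),\\
-\int I_1\,qv&=\int q\big(|\nabla v|_a^2-bv^2\big)+O(J).
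\end{align*}
The sum of these identities is
$$
-\int I_1I_2=2\int\big[\nabla^2\varphi(a\nabla v,a\nabla v)-\beta|\nabla v|_a^2\big]+2\int b\,(\B_a\varphi)\,v^2+O(hJ).
$$
Split $\nabla v$ into $b^{-1/2}(X\cdot\nabla v)n$ and a vector that is $a$-orthogonal to $n$. By the definition of $\beta$, the square bracket is at least $-C|X\cdot\nabla v||\nabla v|\ge-C(|I_2|+\lambda|v|)|\nabla v|$. Hence
$$
\|I_1-I_2\|^2\ge\|I_1\|^2+cm\lambda^2\|v\|^2-ChJ .
$$
Testing $I_1$ with $v$ shows that $J\le C\lambda^2\|v\|^2+C\|I_1\|\|v\|$. Thus $ChJ\le\|I_1\|^2+C'h\lambda^2\|v\|^2$, and \eqref{eq_scalar} follows if $C_1$ is large.

Next we lower the order by duality. Let $u\in H^1$ and $G\in L^2$ be real, compactly supported in $\frac32B$, and such that $\Delta_au=\nabla\cdot G$. By \eqref{eq_scalar} and the Hahn--Banach theorem there is a $z\in L^2(2B)$ with
$$
\Delta_az=e^{2\varphi}u,\qquad\|e^{-\varphi}z\|\le Cm^{-1/2}\lambda^{-1}\|e^\varphi u\| .
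$$
It belongs to $H^1_{loc}$, see section \ref{sec_app}. We test its equation with $\chi^2e^{-2\varphi}z$, where $\chi$ is a cutoff function. Since $m\le C\lambda$, this gives
$$
\|e^{-\varphi}\nabla z\|^2_{\frac32B}\le C\lambda^2\|e^{-\varphi}z\|^2+C\|e^{-\varphi}z\|\|e^\varphi u\|\le Cm^{-1}\|e^\varphi u\|^2 .
$$
From $\|e^\varphi u\|^2=-\int G\cdot\nabla z$ we now get $m\|e^\varphi u\|^2\le C\|e^\varphi G\|^2$.

Finally take $\chi\in C_c^\infty(\frac32B)$ with $\chi=1$ on $B$. By \eqref{eq_reduce}, the last estimate applies to the real and imaginary parts of the components of $\chi E$ and $\chi H$, with $|G|\le C|U|$.
\end{proof}

\noindent
The lemma yields the three ball inequality of \cite{NW} in a scale invariant form.

\begin{cor}\label{cor_3balls}
There are $r_0,C>0$, and a $\vartheta\in(0,1)$ depending only on $c_0$, such that
$$
\|U\|_{2B}\le C\|U\|_B^\vartheta\|U\|_{4B}^{1-\vartheta}
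$$
for all balls $B=B(x_0,r)$ with $r\le r_0$ and all solutions $U\in L^2(4B)^6$.
\end{cor}

\begin{proof}
Let $\varphi=\lambda(r/|x-x_0|)^s$. By \eqref{eq_Bchain}, $r^2\B\varphi\ge c\lambda$ in $4B\setminus\frac14B$ if $s=s(c_0)$ is large. Cover $3B\setminus\frac12B$ by a fixed number of balls of radius $r/10$ centred in this set. For small $r_0$ and large $\lambda$, Lemma \ref{lem_carl} applies to them with $m=c'\lambda$. Summing and absorbing, we get
$$
e^{2^{-s}\lambda}\|U\|_{2B\setminus\frac12B}\le e^{4^s\lambda}\|U\|_B+e^{3^{-s}\lambda}\|U\|_{4B},\qquad\lambda\ge\lambda_0 .
$$
It remains to optimize in $\lambda$.
\end{proof}

\noindent
By a finite chain of balls and Young's inequality, each compact $Z\subset S$ has a constant $C$ such that
\begin{equation}\label{eq_int}
\|W\|_Z\le C\big(e^{-\tau}\|W\|_S+e^{C\tau}\|W\|_{B_0}\big),\qquad\tau\ge1,
\end{equation}
for all solutions $W\in L^2(S)^6$. The corollary also gives unique continuation from open sets.

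\subsection{Global propagation of smallness}

We call $\psi\in C^3(\cN)$ a \emph{gauge} if, for some $K\ge1$,
\begin{equation}\label{eq_gauge}
K^{-1}d^K\le\psi\le Kd,\qquad d|\nabla\psi|\ge K^{-1}\psi,\qquad d^k|\nabla^k\psi|\le K\psi\quad(k=1,2,3).
\end{equation}

\begin{prop}\label{prop_glob}
Let $\psi$ be a gauge. There are $R,C>0$ and $t_0\in(0,1/8)$, depending only on $K$, $d_0$ and the equation, such that $Z_0=\{t_0\le\psi\le2t_0\}$ is compact in $\cN$ and the following holds for all $\tau>0$ and all solutions $U\in L^2(\cN)^6$. If $\B\psi\ge-K|\nabla\psi|$, then
\begin{equation}\label{eq_plus}
\|e^{\tau\psi/2}U\|_{\{\psi<t_0\}}\le C\|U\|_{\{\psi\le R/\tau\}}+e^{4t_0\tau}\|U\|_{Z_0},
\end{equation}
and $\psi$ is admissible. If $\B(-\psi)\ge-K|\nabla\psi|$, then
\begin{equation}\label{eq_minus}
\|e^{-2\tau\psi}U\|_{\{\psi<t_0\}}\le C\|U\|_{\{\psi\le R/\tau\}}+e^{-t_0\tau/2}\|U\|_{Z_0}.
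\end{equation}
\end{prop}

\begin{proof}
We treat both signs together. Put $\alpha=1/(2K)$ and
$$
\varphi=\Phi(\psi),\qquad\Phi(t)=\pm\tau t+\tau t^{1+\alpha}-\sqrt{\tau t}.
$$
Let $Z=\{R/\tau<\psi<t_0\}$ and $Z'=\{R/(2\tau)<\psi<2t_0\}$. We may assume that $R/\tau<t_0$. If $t_0$ is small, then $\psi\le2t_0$ implies $d<d_0/2$. If also $R$ is large, then on $Z'$
$$
\tfrac12\tau\psi\le\pm\varphi\le2\tau\psi,\qquad\tfrac12\tau\le\pm\Phi'\le2\tau,\qquad\psi^{k-1}|\Phi^{(k)}|\le C\tau\quad(k=2,3).
$$
Moreover $\psi^2\Phi''\ge\alpha\tau\psi^{1+\alpha}+\frac14\sqrt{\tau\psi}$.

For $x\in Z$ let $B=B(x,r)$ with $r=\eta d(x)$. Here $\eta=\eta(K)\le1/10$ is so small that on $2B$ the functions $d$ and $\psi$ differ from their values at $x$ by a factor less than two. Then $2B\subset Z'$. The first two hypotheses of Lemma \ref{lem_carl} hold with $\lambda=\tau\psi(x)>R$ and a constant depending only on $K$. By \eqref{eq_Bchain} and $\psi^\alpha\ge c\sqrt r$,
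$$
r^2\B\varphi\ge c(\lambda\sqrt r+\sqrt\lambda)-Cr\lambda\quad\text{in }2B.
$$
Note that $r\le(Kt_0)^{1/K}$. So for small $t_0$ and large $R$ the third hypothesis holds with $m=\frac c2(\lambda\sqrt r+\sqrt\lambda)$, and
$$
\|e^\varphi U\|_B^2\le CR^{-1/2}\|e^\varphi U\|_{2B}^2 .
$$
Cover $Z$ by such balls, with doubles of bounded overlap, and sum. For large $R$ we obtain $\|e^\varphi U\|_Z^2\le\frac12\|e^\varphi U\|_{Z'}^2$, that is,
$$
\|e^\varphi U\|_Z\le\|e^\varphi U\|_{Z'\setminus Z}.
$$
This implies \eqref{eq_plus} and \eqref{eq_minus}. Admissibility, on the collar of width $t_0/K$, follows from \eqref{eq_plus} with $2\tau$ in place of $\tau$, and \eqref{eq_int} for $Z_0$.
\end{proof}

\noindent
The second estimate gives an inequality of Bernstein type, which we need for the lower bounds. For a smooth open set $D$ let $\rho_D$ be the signed distance, negative in $D$, and let $D_t=\{\rho_D<t\}$.

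\begin{cor}\label{cor_bern}
Let $D\Subset\Omega$ be smooth. For large $\tau$, all solutions $V\in L^2(\Omega)^6$ satisfy
$$
\|V\|_{D_{1/\tau}}\le C\big(\|V\|_D+e^{-\tau}\|V\|_\Omega\big).
$$
\end{cor}

\begin{proof}
The proof of \eqref{eq_minus} applies to $D_{-t}$ in place of $A$ and to $\psi=\rho_D+t$, with $K$ and $d_0$ independent of the small number $t$. Use it with the parameter $\tau'=2\tau/t_0$ and with $t=R/\tau'$. Then $\{\psi\le R/\tau'\}\subset\ov D$, and $\tau'\psi\le R+2/t_0$ on $D_{1/\tau}\setminus D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_stab}}

Except when $L>1$ in (i), we construct a gauge with $\B\psi\ge-C|\nabla\psi|$ and apply Proposition \ref{prop_glob}. The collar is made thinner whenever needed.

\begin{proof}[Proof of (ii), and of (i) for $L\le1$]
We use Lieberman's regularized distance \cite{Li}. Let $\chi\ge0$ be a mollifier supported in $B(0,1/4)$ and set
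$$
G(x,t)=\int\dist(x-ty,A)\chi(y)\,dy .
$$
Then $|\p_tG|\le1/4$, and $|\nabla_{x,t}^kG|\le C_kt^{1-k}$ for $t>0$ and $k\ge1$. For $x\notin\ov A$ the equation $\rho=G(x,\rho)$ therefore defines a smooth function with
$$
\tfrac45d\le\rho\le\tfrac43d,\qquad|\nabla^k\rho|\le C_kd^{1-k}.
$$
Put $\ell=\sqrt{1+L^2}$. In a boundary chart, if $B(x,s)$ lies above the graph, then so does $B(x+he_3,s+h/\ell)$. Hence $\p_3d\ge1/\ell$ above the graph. As $\nabla\rho=\nabla_xG/(1-\p_tG)$, we get $|\nabla\rho|\ge4/(5\ell)$ in a collar.

Fix $x$, write $d=d(x)$, and let $Q=\operatorname{conv}(\ov A\cap B(x,3d))$. On $B(x,d)$ we have
$$
0\le\dist(\cdot,A)-\dist(\cdot,Q)\le3d\,\sigma(3d).
$$
The convex function $\dist(\cdot,Q)$ contributes to $G$ a function that is jointly convex in $(x,t)$. In the remainder we put the derivatives on the mollifier. Thus $\nabla^2_{x,t}G\ge-C\sigma(3d)/d$ at $(x,\rho(x))$. Since
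$$
(1-\p_tG)\nabla^2\rho(\xi,\xi)=\nabla_{x,t}^2G(\tilde\xi,\tilde\xi),\qquad\tilde\xi=(\xi,\nabla\rho\cdot\xi),
$$
it follows that $\nabla^2\rho\ge-C\sigma(4\rho)/\rho$, with an absolute constant. By \eqref{eq_Bchain}, $\B(\Phi\circ\rho)\ge0$ provided that $\Phi'>0$ and
$$
t\Phi''(t)\ge C_2\ell^2\sigma(4t)\Phi'(t),\qquad C_2=C_2(c_0).
$$

In a chart, every $y\in\operatorname{conv}(\ov A\cap B(z,s))$ satisfies $y_3\le f(y')+2Ls$. So $\sigma(r)\le2L$ for small $r$, and for $L\le1$ we can take $\Phi(t)=t^{1+4C_2L}$.

If (D) holds, let $\tilde\sigma(t)=\int\sigma(ts)\chi_1(s)\,ds$, with a mollifier $\chi_1\ge0$ supported in $(4,8)$. Then $\sigma(4t)\le\tilde\sigma(t)\le\sigma(8t)\le2$ and $t|\tilde\sigma'|\le C$. Define $\Phi$ by $\Phi(0)=0$ and
$$
\Phi'(t)=\exp\Big(C_2\ell^2\int_0^t\tilde\sigma(s)\frac{ds}s\Big).
$$
Then $\Phi\circ\rho$ is a gauge comparable to $d$.
\end{proof}

\begin{proof}[Proof of (i) for $L>1$]
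We use a chain of balls, as in \cite{ARRV,BD}. Normalize $W$ so that $\|W\|_S+e^{C\tau}\|W\|_{B_0}=1$ with a large $C$. Let $x=(x',f(x')+h)\in\cN$, in one of finitely many charts. Fix a small $h_*\le1$ and put
$$
h_k=h_0\big(1-\tfrac1{4\ell}\big)^k,\qquad B^k=B\big((x',f(x')+h_k),\tfrac{h_k}{4\ell}\big),
$$
where $h_0\in[h_*/2,h_*]$ is chosen so that $h_n=h$ for some $n$. Then $n\le4\ell\log(1/h)$, $4B^k\subset S$ and $B^{k+1}\subset2B^k$. By \eqref{eq_int}, $\|W\|_{B^0}\le Ce^{-\tau}$. Iterating Corollary \ref{cor_3balls} and using $h\ge d(x)$, we obtain
$$
\|W\|_{B(x,d(x)/(4\ell))}\le Ce^{-\tau\vartheta^n}\le Ce^{-\tau d(x)^\beta},\qquad\beta=4\ell\log(1/\vartheta).
$$
If the collar is thin, then $d^{2\beta}\le\frac12d(x)^\beta$ on this ball. So when $\tau d(x)^{2\beta}>1$, the norm of $e^{\tau d^{2\beta}}W$ over the ball is at most $Ce^{-\sqrt\tau/2}$. The set $\cN\cap\{\tau d^{2\beta}>1\}$ is covered by $C\tau^{3/(2\beta)}$ such balls, and on the rest of $\cN$ the weight is at most $e$. Hence $d^{2\beta}$ is admissible, and $2\beta\le C_0L$.
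\end{proof}

\noindent
For a transversal union we fix smooth functions $\rho_i$ which are positive outside $\ov{A_i}$ and equal to the signed distance near $\p A_i$. In $\cN$ we have $d\asymp\min_i\rho_i$.

\begin{proof}[Proof of (iii)]
For a small $\eta>0$ let
$$
\psi=\prod_i\rho_i\prod_{i<j}(\rho_i+\rho_j)^{-\eta}.
$$
By compactness it suffices to argue near one point of $\p A$. Suppose that exactly $\rho_1,\dots,\rho_l$ vanish there, so that $l\le3$. All indices below are at most $l$. Put $g_i=\nabla\log\rho_i$ and $g_{ij}=\nabla\log(\rho_i+\rho_j)$. Then
\begin{align*}
g:=\nabla\log\psi&=\sum g_i-\eta\sum_{i<j}g_{ij}+O(1),\\
\nabla^2\log\psi&=-\sum g_i\otimes g_i+\eta\sum_{i<j}g_{ij}\otimes g_{ij}+O(1/d).
\end{align*}
The $\nabla\rho_i$ are independent, so $|g|\asymp1/d$ for small $\eta$. Also $|\nabla^k\log\psi|\le Cd^{-k}$. Where $\rho_1\le\dots\le\rho_l$ we have
\begin{equation}\label{eq_size}
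\psi\asymp\prod_{i\le l}\rho_i^{1-(i-1)\eta}.
\end{equation}
Thus $\psi$ is a gauge.

Since $g_{ij}$ is a convex combination of $g_i$ and $g_j$, we have $g_{ij}\otimes g_{ij}\le g_i\otimes g_i+g_j\otimes g_j$. Hence $\nabla^2\log\psi\le C/d$. As $\nabla^2\psi/\psi=g\otimes g+\nabla^2\log\psi$, the maximum in \eqref{eq_Btr} is at most $C\psi/d$. For the trace we use (O), together with $|g_m||g_{ij}|\le C/(\rho_m\rho_{m'})$ for $m'\in\{i,j\}\setminus\{m\}$:
$$
\frac{\tr(a\nabla^2\psi)}\psi\ge2\sum_{i<j}ag_i\cdot g_j-2\eta\sum_m\sum_{i<j}ag_m\cdot g_{ij}-\frac Cd
\ge\sum_{i<j}\frac{c-C\eta}{\rho_i\rho_j}-\frac Cd .
$$
For small $\eta$ it follows that $\B\psi\ge-C\psi/d\ge-C'|\nabla\psi|$.

Finally we use the $\rho_i$ as coordinates and integrate $e^{-\tau\psi}$ first in the smallest one. By \eqref{eq_size} the result is at most $C\tau^{-1}\prod_{i\ge2}\rho_i^{(i-1)\eta-1}$, which is integrable.
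\end{proof}

\begin{proof}[Proof of (iv)]
Let $\gamma=\pi/\theta\ge2$ and $\psi=h(\rho_1,\rho_2)$, where
$$
h(s)=\Im\zeta^\gamma,\qquad\zeta=s_1+e^{i\theta}s_2,\qquad s_1,s_2>0 .
$$
We have $h\asymp s_1s_2|s|^{\gamma-2}$, $|\nabla h|\asymp|s|^{\gamma-1}$ and $|\nabla^kh|\le C|s|^{\gamma-k}$. Hence $\psi$ is a gauge. Away from the edge it is smooth up to $\p A$ with non-zero gradient, so there $\B\psi\ge-C|\nabla\psi|$.

Direct differentiation gives
$$
h_{11}+h_{22}-2\cos\theta\,h_{12}=0,\qquad h_{12}=\gamma(\gamma-1)\Im(e^{i\theta}\zeta^{\gamma-2})\ge0,
$$
because the argument of $e^{i\theta}\zeta^{\gamma-2}$ lies in $[\theta,\pi-\theta]$. Near the edge $|\nabla\rho_i|=1$ and $\nabla\rho_1\cdot\nabla\rho_2\ge-\cos\theta-C|s|$, where $s=(\rho_1,\rho_2)$. Therefore $\Delta\psi\ge-C|s|^{\gamma-1}$. In the $\zeta$-plane, $\bar\zeta^{\gamma-1}$ is tangent to the level curve of $h$. The second derivative of $h$ in this direction is $-\gamma(\gamma-1)|\zeta|^{2\gamma-4}h\le0$. So the maximum in \eqref{eq_Btr} is at most $C|s|^{\gamma-1}$. Since $a$ is scalar, $\B\psi\ge-C|s|^{\gamma-1}\ge-C'|\nabla\psi|$.

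Integrating first in the smaller of $\rho_1$ and $\rho_2$, we find
\begin{equation}\label{eq_vol}
\int_\cN e^{-\tau\psi}\le\frac C\tau+C\int_0^1\min(t,\tau^{-1}t^{1-\gamma})\,dt\le C\Lambda_\theta(\tau).\qedhere
\end{equation}
\end{proof}

\section{Runge approximation}\label{sec_runge}

\subsection{A source problem in a larger domain}

Our approximating fields are generated by sources placed outside $\Omega$. Push a small compact part of $\Gamma$ outwards, to obtain a Lipschitz domain $\tilde\Omega\supset\Omega$. Choose balls $B_0,B_1\Subset\tilde\Omega\setminus\ov\Omega$ with disjoint closures. From now on $S=\tilde\Omega\setminus(\ov A\cup\ov{B_1})$, which is connected.

With the domain $\mathcal D=H_0(\operatorname{curl};\tilde\Omega)\times\Hc{\tilde\Omega}$, the operator $\M$ is self-adjoint and Fredholm in $L^2(\tilde\Omega)^6$, see section \ref{sec_app}. Let $\Pi$ be the orthogonal projection onto its kernel, and put
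$$
T:=\M+i\,1_{B_1}\Pi\,1_{B_1}.
$$
Outside $B_1$, both $T$ and $T^*$ act as $\M$. Sources are always extended by zero.

\begin{lem}\label{lem_T}
The maps $T,T^*:\mathcal D\to L^2(\tilde\Omega)^6$ are isomorphisms. If $G\in L^2(\cN)^6$, then $T^{-1}G|_A\in\cS_A$ and
\begin{equation}\label{eq_kernel}
|T^{-1}G(x)|\le C\int\frac{|G(y)|}{|x-y|^3}\,dy\qquad\text{for a.e. }x\in A .
\end{equation}
\end{lem}

\begin{proof}
The operator $T$ is Fredholm of index zero. If $TU=0$, then $0=\Im(TU,U)=\|\Pi1_{B_1}U\|^2$. Hence $\M U=0$ and $\|U\|_{B_1}^2=(\Pi1_{B_1}U,U)=0$, so $U=0$ by unique continuation. The same argument applies to $T^*$.

To prove \eqref{eq_kernel}, split $G$ into finitely many pieces $G_k$ supported in $\{2^k\le|x-y|<2^{k+1}\}$. Let $r=c2^k$ with a small fixed $c$. If $F$ is supported in $B(x,2r)$, then $(T^*)^{-1}F$ is a solution in $B(y,2r)$ for each $y\in\operatorname{supp}G_k$. By \eqref{eq_cacc} it is bounded by $Cr^{-3/2}\|F\|$ on that support. By duality $\|T^{-1}G_k\|_{B(x,2r)}\le Cr^{-3/2}\|G_k\|_{L^1}$. A second use of \eqref{eq_cacc} gives $|T^{-1}G_k|\le Cr^{-3}\|G_k\|_{L^1}$ near $x$, and we sum over $k$.
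\end{proof}

\subsection{Quantitative Runge approximation}

\begin{prop}\label{prop_dual}
Let $\psi$ be admissible on $\cN$. For $U\in\cS_A$ let $\tilde U$ be the extension in \eqref{eq_ext}, supported in $\ov A\cup\cN$. For each $\tau\ge1$ there is a $V_\tau\in\cS_\Omega$, linear in $U$, with
$$
\|U-V_\tau\|_{\Hc{A}^2}+e^{-C\tau}\|V_\tau\|_{\Hc{\Omega}^2}\le C\|e^{-\tau\psi}\M\tilde U\|_\cN .
$$
\end{prop}

\begin{proof}
Denote the norm on the right by $N$. Define $\cA:L^2(B_0)^6\to L^2(A)^6$ by $\cA f=T^{-1}f|_A$. For $F\in L^2(A)^6$ the field $W=(T^*)^{-1}F$ is a solution in $S$, and $\cA^*F=W|_{B_0}$. Moreover
$$
(U,F)_A=(\tilde U,T^*W)_{\tilde\Omega}=(\M\tilde U,W)_\cN .
$$
By \eqref{eq_adm}, with $\alpha=e^{-C\tau}$,
\begin{equation}\label{eq_obs}
|(U,F)_A|\le CN\big(\|F\|+\alpha^{-1}\|\cA^*F\|\big).
\end{equation}
Choose $F=\alpha^2(\alpha^2+\cA\cA^*)^{-1}U$ and $f=\alpha^{-2}\cA^*F$. Then $U-\cA f=F$ and $(U,F)_A=\|F\|^2+\alpha^2\|f\|^2$. So \eqref{eq_obs} gives $\|F\|+\alpha\|f\|\le CN$.

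The field $V_\tau=T^{-1}f|_\Omega$ is a solution. Its tangential electric trace vanishes outside the compact part of $\Gamma$ that was moved, so $V_\tau\in\cS_\Omega$. The claim follows, because the $L^2$ and $H(\operatorname{curl})$ norms are equivalent for solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_L2}(a)]
By Theorem \ref{thm_stab}, $\psi=C'd^\kappa$ is admissible for every $C'$. If $C'$ is large, \eqref{eq_ext} gives $\|e^{-\tau\psi}\M\tilde U\|_\cN\le C\|e^{-\tau d^\kappa}U\|_A$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_main} and \ref{thm_edge}]
By \eqref{eq_ext}, $\|\M\tilde U\|_{L^q(\cN)}\le C\|U\|_{L^q(A)}$ for $q=2$ and $q=p$. Since $\frac12=\frac1p+\frac1{p_*}$, Proposition \ref{prop_dual} and H\"older's inequality yield
$$
\|U-V_\tau\|_{\Hc{A}^2}\le C\Big(\int_\cN e^{-\tau\psi}\Big)^{1/p_*}\|U\|_{L^p(A)},\qquad\|V_\tau\|_{\Hc{\Omega}^2}\le Ce^{C\tau}\|U\|_A .
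$$
Thus $\log\cC_p(j)\le C\tau$ as soon as $\int_\cN e^{-\tau\psi}\le(Cj)^{-p_*}$. We insert the weights of Theorem \ref{thm_stab}, note that $\int_\cN e^{-\tau d^\kappa}\le C\tau^{-1/\kappa}$, and solve for $\tau$. The case $\theta>\pi/2$ of Theorem \ref{thm_edge} falls under (O).
\end{proof}

\section{Optimality}\label{sec_opt}

\noindent
Both lower bounds rest on the following observation. Suppose that $0<\Lambda\le1$ and that $U\in\cS_A$ satisfies
\begin{equation}\label{eq_hard}
\begin{gathered}
\|U\|_{L^\infty(A)}\le C,\qquad\|U\|_A\le C\Lambda^{1/2},\\
\|U-V\|_A\ge c\Lambda^{1/2}\quad\text{for all }V\in\cS_\Omega\text{ with }\|V\|_\Omega\le e^{\tau/4}.
\end{gathered}
\end{equation}
Then $\|U\|_{L^p(A)}\le C\Lambda^{1/p}$, and therefore
\begin{equation}\label{eq_low}
\cC_p(j)\ge c'e^{\tau/4}\qquad\text{whenever }j\ge C'\Lambda^{-1/p_*}.
\end{equation}

\subsection{A lower bound for all domains and media}

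We first show that fields of size $e^\tau$ in $\Omega$ have only $O(\tau^2)$ degrees of freedom in $A$.

\begin{lem}\label{lem_dim}
For large $\tau$ there is a subspace $X_\tau\subset L^2(A)^6$ with $\dim X_\tau\le C\tau^2$, such that $\dist(V|_A,X_\tau)\le e^{-\tau}\|V\|_\Omega$ for all solutions $V\in L^2(\Omega)^6$.
\end{lem}

\begin{proof}
Take a smooth $D$ with $A\subset D\Subset\Omega$, and let $s=\dist(\cdot,\R^3\setminus D_{1/\tau})$. For $\eta\le1/10$, cover $D$ by balls $B(x_i,\eta s(x_i))$, $x_i\in D$, as in section \ref{sec_app}. Their number is at most
$$
C_\eta\int_{\{s>1/(2\tau)\}}s^{-3}\le C_\eta'\tau^2 .
$$
In the Hilbert space of solutions in $L^2(\Omega)^6$, let $\mathcal H$ be the subspace of fields with mean zero on each of these balls. For $V\in\mathcal H$, Poincar\'e's inequality, \eqref{eq_cacc} and Corollary \ref{cor_bern} give
$$
\|V\|_D\le C\eta\|s\nabla V\|_{D_{1/\tau}}\le C\eta\|V\|_{D_{1/\tau}}\le C\eta\big(\|V\|_D+e^{-\tau}\|V\|_\Omega\big),
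$$
with constants independent of $\eta$. Fixing a small $\eta$, we get $\|V\|_D\le e^{-\tau}\|V\|_\Omega$ on $\mathcal H$. Let $X_\tau$ consist of the restrictions to $A$ of the elements of $\mathcal H^\perp$.
\end{proof}

\begin{lem}\label{lem_many}
There is a $c_1>0$ such that, for small $\delta$ and each subspace $X\subset L^2(A)^6$ with $\dim X\le c_1\delta^{-2}$, some $U\in\cS_A$ satisfies
$$
\|U\|_{L^\infty(A)}\le C,\qquad\|U\|_A\le C\delta^{1/2},\qquad\dist(U,X)\ge c\delta^{1/2}.
$$
\end{lem}

\begin{proof}
Choose $n\asymp\delta^{-2}$ disjoint balls $B(z_i,\delta)$ with $z_i\in\p A$. Since $A$ is Lipschitz, each of them contains balls $Q_i\subset\cN$ and $Q_i'\subset A$ of radius $c\delta$, at distance at least $c\delta$ from $\p A$. Put $G_i=(1_{Q_i}e_1,0)$ and $U_i=T^{-1}G_i|_A$. We claim that for small $\delta$
\begin{equation}\label{eq_dipole}
\|U_i\|_A^2\ge c\delta^3 .
\end{equation}
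Suppose that this fails along a sequence $\delta\to0$. The rescaled fields $(T^{-1}G_i)(z_i+\delta x)$, extended by zero, are bounded in $L^2(\R^3)^6$. Along a subsequence they converge weakly to some $(E,H)$. We may also assume that $\veps(z_i)\to\veps_0$, and that the rescaled balls converge to disjoint balls $Q,Q'$. The rescaled frequency tends to zero, so
$$
\nabla\times E=0,\qquad\nabla\cdot(\omega\veps_0E+1_Qe_1)=0\quad\text{in }\R^3,\qquad E=0\quad\text{in }Q'.
$$
Outside $\ov Q$ the field $E$ is analytic, and hence zero. A compactly supported field has integral zero if it is curl free, and also if it is divergence free. Applying this to $E$ and to $\omega\veps_0E+1_Qe_1$ gives $|Q|e_1=0$. This contradiction proves \eqref{eq_dipole}.

Let $\pi_X$ be the orthogonal projection onto $X$. The $G_i$ are orthogonal. So Bessel's inequality, applied to $(T^*)^{-1}e$ for $e$ in an orthonormal basis of $X$, gives $\sum_i\|\pi_XU_i\|^2\le C\delta^3\dim X$. Let $U=\sum\pm U_i$. The average of $\dist(U,X)^2$ over all choices of signs is
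$$
\sum_i\big(\|U_i\|_A^2-\|\pi_XU_i\|_A^2\big)\ge c\delta^3n-C\delta^3\dim X\ge c'\delta,
$$
if $c_1$ is small. For every choice of signs $\|U\|_A^2\le Cn\delta^3\le C\delta$. Finally, $|\{d<\delta\}\cap B(x,r)|\le C\delta r^2$, and $|x-y|\ge c\delta$ for $x\in A$ and $y\in Q_i$. Summing \eqref{eq_kernel} over dyadic shells gives $|U|\le C$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_main}]
Apply Lemma \ref{lem_many} to $X_\tau$, with $\delta$ a small multiple of $1/\tau$. If $\|V\|_\Omega\le e^{\tau/4}$, then $\|U-V\|_A\ge c\tau^{-1/2}-e^{-3\tau/4}$. So \eqref{eq_hard} holds with $\Lambda=1/\tau$ for all large $\tau$. Now use \eqref{eq_low} with $\tau=(j/C')^{p_*}$.
\end{proof}

\subsection{Fields without additional integrability}

\begin{proof}[Proof of Theorem \ref{thm_L2}(b)]
By Lemma \ref{lem_many}, $\cS_A$ has infinite dimension. So it contains a $U$ orthogonal to $X_\tau$ with $\|U\|_A=1$. If $V\in\cS_\Omega$ and $\|V\|_\Omega\le M$, then $\|U-V\|_A\ge1-Me^{-\tau}$. This exceeds $1/j$ for large $\tau$.
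\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_L2}(c)]
Write $A^\delta=A\cap\{d<\delta\}$. If $\|U\|_{A^\delta}=O(\delta^s)$, then
$$
\|e^{-\tau d}U\|_A\le\sum_{k\ge0}e^{-k}\|U\|_{A^{(k+1)/\tau}}=O(\tau^{-s}),
$$
and we apply part (a) with a small multiple of $\tau$.

Conversely, let $Y_k=V_{2^{k+1}}-V_{2^k}$ for $k\ge k_0$, with $k_0$ large. Corollary \ref{cor_bern} with $D=A$ and $\tau=2^{k+2}$ shows that the norm of $Y_k$ over the $2^{-k-2}$-neighbourhood of $A$ is $O(2^{-ks})$. By \eqref{eq_cacc}, $\|Y_k\|_{H^1(A)}\le C2^{k(1-s)}$. The trace inequality on the surfaces parallel to $\p A$ gives $\|Y\|_{A^\delta}^2\le C\delta\|Y\|_A\|Y\|_{H^1(A)}$. Choose $n$ with $2^n\asymp1/\delta$ and write $U=(U-V_{2^n})+V_{2^{k_0}}+\sum_{k_0\le k<n}Y_k$. Then
$$
\|U\|_{A^\delta}\le C2^{-ns}+C\delta^{1/2}\sum_{0\le k<n}2^{k(1/2-s)}\le C\delta^s.
$$
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm_edge}}

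For $\theta>\pi/2$ this is contained in Theorem \ref{thm_main}. Let $\theta\le\pi/2$, $\gamma=\pi/\theta$ and $\Lambda=\Lambda_\theta(\tau)$. By \eqref{eq_low}, it is enough to verify \eqref{eq_hard} for all large $\tau$. We do this by testing against an exterior solution that is concentrated in the groove between the balls.

\medskip\noindent\emph{Coordinates.}
Let $(r,\phi,x_3)$ be cylindrical coordinates about the axis of symmetry, and put $z=r+ix_3$. A hat denotes the solid obtained by rotating a planar set. The sections of the two spheres are circles, which meet at $z_0$ and $-\bar z_0$ with $\Re z_0>0$. A suitable constant multiple $\zeta$ of $(z-z_0)/(z+\bar z_0)$ maps the exterior of the two discs to the sector $0<\arg\zeta<\theta$. Taking the constant large, we make
$$
D=\{0<\arg\zeta<\theta,\ |\zeta|<3\}
$$
as small as we wish, independently of $\tau$. In particular $\hat D\subset\cN$. Put $D'=D\cap\{|\zeta|>1\}$.

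Let $\Phi$ be a holomorphic function in $D$ whose real part is the harmonic measure of $\R\setminus[-1,1]$ in the upper half plane, evaluated at $\zeta^\gamma$. By Poisson's formula,
\begin{equation}\label{eq_phase}
\Re\Phi\ge c\Im\zeta^\gamma\ \text{ in }D,\qquad\Re\Phi\ge c_2>0\ \text{ in }D',\qquad\Re\Phi\le C\Im\zeta^\gamma\ \text{ if }|\zeta|<\tfrac12 .
\end{equation}
We can take $c_2=1/2$, which is the value of the harmonic measure on the unit semicircle.

\medskip\noindent\emph{The exterior solution.}
For a function $w(z)$, the field $W=\big(w\nabla\phi,\,(i\omega\mu)^{-1}\nabla w\times\nabla\phi\big)$ is a solution in $\hat D$ if $w$ solves the planar equation
$$
\nabla\cdot\big((\mu r)^{-1}\nabla w\big)+\omega^2\veps r^{-1}w=0 .
$$
In a small disc around $z_0$, the Dirichlet problem with boundary value $1$ has a solution $w_0\ge1$ of class $C^1$. We take $D$ compactly contained in this disc. For $w=w_0v$ the equation becomes $\nabla\cdot(b\nabla v)=0$, with the positive Lipschitz function $b=w_0^2/(\mu r)$. Moreover $|W|\asymp|v|+|\nabla v|$. For real $v$ and $g=\p_zv$ the equation reads
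\begin{equation}\label{eq_vekua}
\p_{\bar z}g=-\Re(\beta g),\qquad\beta=\p_{\bar z}\log b .
\end{equation}
Conversely, a continuous solution $g$ of \eqref{eq_vekua} equals $\p_zv$ for a real $v$, because $\p_{\bar z}g$ is real and $D$ is simply connected.

Following the similarity principle of Bers and Vekua \cite{V}, we put $g=e^{-\tau\Phi+u}$. Let $\mathcal K$ be the Cauchy transform on $D$. It is a right inverse of $\p_{\bar z}$, maps bounded functions to continuous ones, and has norm at most $C\operatorname{diam}D$ on $L^\infty(D)$. Equation \eqref{eq_vekua} holds if
$$
u=-\tfrac12\mathcal K\big(\beta+\bar\beta e^{2i\Im(\tau\Phi-u)}\big).
$$
For small $D$ the right side is a contraction on $L^\infty(D)$, uniformly in $\tau$, and its fixed point satisfies $|u|\le C$. Thus $|\nabla v|\asymp e^{-\tau\Re\Phi}$. Normalize $v$ to have mean zero on $D'$. Poincar\'e's inequality, \eqref{eq_phase} and the computation in \eqref{eq_vol} give
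$$
\|W\|_{\hat D}\le C\Lambda^{1/2},\qquad\|W\|_{\hat D'}\le Ce^{-\tau/2}.
$$
Multiply $W$ by a cutoff function that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Extend the product into $A$ by \eqref{eq_ext}. We obtain $\tilde W\in\Hc{\Omega}^2$, with compact support in $\Omega$, such that
\begin{equation}\label{eq_test}
\|\M\tilde W\|_A\le C\Lambda^{1/2},\qquad\|\M\tilde W\|_{\Omega\setminus A}\le Ce^{-\tau/2}.
\end{equation}

\medskip\noindent\emph{The field to be approximated.}
Let
$$
Y=\{z\in D:\ |\zeta|<\tfrac12,\ 1<\tau\Im\zeta^\gamma<2\}.
$$
By \eqref{eq_phase}, $|W|\ge c$ on $\hat Y$. Put $G=1_{\hat Y}W/|W|$ and $U=T^{-1}G$.

In the variable $\xi=\tau^{1/\gamma}\zeta$, the set $Y$ is the part of $Y_\infty=\{0<\arg\xi<\theta,\ 1<\Im\xi^\gamma<2\}$ where $|\xi|<\frac12\tau^{1/\gamma}$. Consider the piece of $Y_\infty$ where $2^k\le|\xi|<2^{k+1}$, $k\ge0$. Its points have distance comparable to $\delta_k=2^{k(1-\gamma)}$ from the boundary of the sector, and its area is comparable to $2^k\delta_k$. Summing over $k$ gives $|Y|\asymp\Lambda$. Hence $\|U\|_\Omega\le C\Lambda^{1/2}$.

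Next we bound $U$ in $A$, for which it suffices to consider points near $\hat Y$. We integrate in \eqref{eq_kernel} first with respect to the angle, and then pass to the variable $\xi$. This gives
$$
|U(x)|\le C\int_{Y_\infty}|\xi-\xi_0|^{-2}\,d\xi,
$$
where $d\xi$ is area measure and the point $\xi_0$, which corresponds to $x$, lies outside the sector. The $k$th piece lies in two strips of width $C\delta_k$, at distance at least $c\delta_k$ from $\xi_0$. It therefore contributes $O(1)$. Unless $2^{k-1}\le|\xi_0|\le2^{k+2}$, it contributes only $O(2^{-k}\delta_k)=O(2^{-k\gamma})$. Thus $\|U\|_{L^\infty(A)}\le C$.

Finally let $V\in\cS_\Omega$ with $\|V\|_\Omega\le e^{\tau/4}$. Then $\M(U-V)=G$ in $\Omega$, and by \eqref{eq_test}
$$
c\Lambda\le(G,\tilde W)_\Omega=(U-V,\M\tilde W)_\Omega\le C\Lambda^{1/2}\|U-V\|_A+Ce^{-\tau/4}.
$$
For large $\tau$ this proves \eqref{eq_hard}, and the proof of Theorem \ref{thm_edge} is complete. \qed

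\section{Appendix: Function spaces and interior estimates}\label{sec_app}

\noindent
The space $\Hc{O}$ consists of the $L^2$ fields with curl in $L^2$, and $H_0(\operatorname{curl};O)$ is the subspace with vanishing tangential trace. A solution satisfies $|\nabla\times E|+|\nabla\times H|\le C|U|$. Its $L^p$ norm is thus equivalent to the $H^{0,p}(\operatorname{curl})$ norm used in \cite{P}. We extend $\veps$ and $\mu$ to $\R^3$ as symmetric Lipschitz matrices with the same $c_0$. The notation $x\asymp y$ means $cy\le x\le Cy$. Constants may depend on the equation, the geometry and $p$, but not on $\tau$, $j$ or the fields. The only exception is Theorem \ref{thm_L2}(c), where they depend on the given fields.

\subsection{Interior estimates}
Let $a\in\{\veps,\mu\}$. If $z\in L^2_{loc}$ and $\Delta_az\in H^{-1}_{loc}$, then $z\in H^1_{loc}$. This follows by mollification, from Friedrichs' commutator lemma and Caccioppoli's inequality. For a vector field $u$ with $u$, $\nabla\times u$ and $\nabla\cdot(au)$ in $L^2_{loc}$, differentiation gives, as in \cite{NW},
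\begin{equation}\label{eq_reduce}
\Delta_au_k=\nabla\cdot G,\qquad G_i=\delta_{ik}\nabla\cdot(au)+\sum_j\big(a_{ij}(\p_ju_k-\p_ku_j)-(\p_ka_{ij})u_j\big).
\end{equation}
A solution has $\nabla\cdot(\veps E)=\nabla\cdot(\mu H)=0$, so its components satisfy \eqref{eq_reduce} with $|G|\le C|U|$. Hence $U\in H^1_{loc}\subset L^6_{loc}$. Caccioppoli's inequality and the local boundedness estimate \cite[Theorem 8.17]{GT}, which applies since $G\in L^6_{loc}$, give
\begin{equation}\label{eq_cacc}
\|\dist(\cdot,\p O)\nabla U\|_O\le C\|U\|_O,\qquad\|U\|_{L^\infty(B)}\le Cr^{-3/2}\|U\|_{2B}.
\end{equation}
Here $U$ is a solution in the open set $O\subset\Omega$, or in $2B$, where $B$ has radius $r\le1$.

\subsection{Coverings}
Let $r$ be a function with Lipschitz constant at most $1/10$, bounded below by a positive number on a bounded set $Z$. By Vitali's lemma, $Z$ is covered by finitely many balls $B(x_i,r(x_i))$, $x_i\in Z$, such that the balls $B(x_i,r(x_i)/5)$ are disjoint. The overlap of the balls $B(x_i,2r(x_i))$ is then bounded by an absolute constant.

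\subsection{The Maxwell operator}
Weber's theorem \cite{We} states that, on a bounded Lipschitz domain, the fields $u\in H(\operatorname{curl})$ with $\nabla\cdot(au)\in L^2$ and $\nu\times u=0$ embed compactly in $L^2$, and that the same holds with the boundary condition $\nu\cdot au=0$. Let $Q=\operatorname{diag}(\veps,\mu)$. The operator $Q^{-1}\M+\omega$ on $\mathcal D$ is self-adjoint for the inner product weighted by $Q$. By this theorem it has compact resolvent on the orthogonal complement of its kernel. Since $\omega\ne0$, the operator $\M$ is Fredholm.

\subsection{Extension by reflection}
Cover $\p A$ by finitely many charts $O_i=\{|x'|<r_i,\ |x_3-f_i(x')|<h_i\}$ contained in $\{d<d_0\}$. The reflection $R_i(x)=(x',2f_i(x')-x_3)$ is bi-Lipschitz, preserves volume, fixes $\p A\cap O_i$, and satisfies $d\circ R_i\asymp d$. A field $u\in H(\operatorname{curl})$ given on one side of $\p A$ is extended to $O_i$ by its pull-back $(\nabla R_i)^T(u\circ R_i)$. This preserves the tangential trace and commutes with the exterior derivative. A partition of unity then gives an extension $\tilde u\in H(\operatorname{curl})$, linear in $u$, which on the other side of $\p A$ satisfies
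\begin{equation}\label{eq_ext}
|\tilde u|+|\nabla\times\tilde u|\le C\sum_i1_{O_i}\,\big(|u|+|\nabla\times u|\big)\circ R_i .
\end{equation}

\end{document}
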